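# Large VARs with Stochastic Volatility: Inference Without Identification Conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

Stochastic volatility can identify the shocks of a large Vector Autoregression (VAR) without an ordering of the variables, but the strength of this identification is unknown in advance. We show that valid inference does not require knowing it. For restrictions on the responses to a shock, the continuously updated GMM statistic, minimized over the nuisance parameters, is bounded in distribution by the chi-squared law it would have under strong identification. The bound has a finite-sample error that does not depend on identification strength. For a single response, it allows the number of variables to grow almost as fast as the sample size. The resulting intervals are asymptotically no longer than Wald intervals under essentially the condition needed to estimate the shock, even if all other shocks are unidentified. The main tool is a Gaussian waist inequality for equations with nuisance parameters, for which we give a self-contained proof.

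## 1 Introduction

Large VARs with stochastic volatility (SV) have become standard in empirical macroeconomics. Chan, Koop and Yu (2021) freed them from dependence on the ordering of the variables by leaving the impact matrix $B_0$ unrestricted and letting the volatility identify it, as in Bertsche and Braun (2022). Its $n^2$ entries are then identified only to the extent that the volatilities of the shocks move differently. Among dozens of shocks, some volatilities will be nearly constant or nearly proportional. Can one nevertheless report error bands that are valid at every identification strength, remain valid in large systems, and lose no precision when the shock of interest is well identified?

This paper shows that one can. Consider $r$ restrictions on the responses to one shock in a system with $n$ variables, $k$ regressors and $T$ observations. Let $\hat S$ be the profiled statistic of Stock and Wright (2000), and let $z_\alpha^2$ be the critical value appropriate under strong identification. With conditionally normal shocks and exogenous regressors and instruments, we prove that

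$$
\Pr(\hat S>z_\alpha^2)\le\alpha+c\kappa^c(1+z_\alpha)\log T\,\sqrt{\frac{n+k+r}{T}}.
$$

Here $c$ is universal and $\kappa$ bounds the instruments and the range of the volatilities. The volatility paths are otherwise arbitrary. For one impulse response and one instrument, the 5% critical value is 3.84 regardless of $n$. We also prove that a version targeted at one shock has the Wald length when that shock is identified. Using spaced dates, both results extend to the VAR of Chan, Koop and Yu (2021) with up to $T^{1-\epsilon}$ variables.

The argument rests on two observations. First, the sign of a shock is not identified, and changing it is a symmetry of the testing problem. Second, this symmetry forces the set of samples that satisfy the null exactly to be large, in the sense of Gromov's (2003) waist inequality. A typical sample is therefore as close to that set as it would be to a linear subspace of the same codimension, however curved or singular the set may be.

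Section 2 reviews earlier work and illustrates the idea. Section 3 proves the geometric inequality. Section 4 establishes validity and efficiency. Section 5 adds VAR dynamics and latent SV, and Section 6 concludes.

## 2 Weak Identification Issues in VAR-SVs

Identification through heteroskedasticity (Rigobon, 2003) recovers a shock as a generalized eigenvector of two covariance matrices. It is weak when the gap $\Delta$ between its eigenvalue and the others is small. Lewis (2022) and Montiel Olea, Plagborg-Møller and Qian (2022) stress that standard inference is then unreliable. Lewis (2022) justifies nonconservative subset tests when the remaining parameters are strongly identified once the tested ones are fixed. Bacchiocchi et al. (2024) treat exactly repeated eigenvalues by robust Bayesian methods. Hoesch, Lee and Mesters (2024) use Bonferroni bounds in the related non-Gaussian model.

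The general fallback is projection, which is costly in large systems. With $n=20$ and two regimes there are 420 covariance parameters. Projection replaces 3.84 by about 469 and lengthens intervals elevenfold. Even using only the 21 moment conditions relevant to one response nearly triples them.

Elsewhere, Guggenberger et al. (2012) prove that the reduced degrees of freedom remain valid with weakly identified nuisance parameters in homoskedastic linear instrumental variables regression. Guggenberger, Kleibergen and Mavroeidis (2024) extend this to Kronecker covariances. Andrews and Mikusheva (2016) enlarge the critical value according to the curvature of the null, and Andrews (2017) uses a two-step construction. Inoue, Jordà and Kuersteiner (2025) state an asymptotic chi-squared bound for general moment models of fixed dimension under high-level conditions. In high dimensions, inference on eigenvectors requires an eigenvalue gap (Koltchinskii, Löffler and Nickl, 2020; Agterberg, 2023). We know of no earlier result for structural VARs that allows both growing dimension and arbitrary identification strength.

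To see why such a result is possible, let $M$ be a random symmetric $n\times n$ matrix and let $a$ be a fixed vector with $a_1=0$. Some eigenvector of $M$ is orthogonal to $a$ if and only if

$$
F(M)=\det(a,Ma,\ldots,M^{n-1}a)=0.
$$

Suppose the off-diagonal entries of the first row form a standard normal vector $X$, independent of the other entries, which we hold fixed. Replacing $X$ by $-X$ changes the sign of $F$. Hence $\{F\ge0\}$ and $\{F\le0\}$ each have probability at least one half. By Gaussian isoperimetry, $X$ is within 1.96 of both sets, and so of $\{F=0\}$, with probability at least 0.95. Neither $n$ nor the eigenvalue gaps appear. With several restrictions or instruments no single determinant describes the null, and a more general argument is needed.

## 3 A Chi-Squared Bound from Sign Symmetry

### 3.1 Setting

Let the sample moments $M$ take values in an open convex subset $\mathcal D$ of a finite-dimensional vector space. Let the nuisance parameter $\vartheta$ range over a smooth manifold $\Theta$ without boundary. The equations $g(M,\vartheta)=0$ number $\dim\Theta+m$, with $m\ge1$. Formally, $g(M,\cdot)$ is a section of a vector bundle of that rank over $\Theta$, and $g$ is jointly smooth.

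An involution $\iota$ acts linearly on the moments and preserves $\mathcal D$. It also acts smoothly on $\Theta$ and on the bundle, linearly between fibers, with $g(\iota M,\iota\vartheta)=\iota g(M,\vartheta)$. We impose two conditions.

**(C1)** For each compact $\mathcal K\subset\mathcal D$, the zeros of $g$ in $\mathcal K\times\Theta$ form a compact set.

**(C2)** For some $M^\circ=\iota M^\circ$ in $\mathcal D$, $g(M^\circ,\cdot)$ has exactly one zero $\vartheta^\circ$. There is a linear map $J$ on $\mathbb R^m$, with $\iota J=-J$, such that $(a,\vartheta)\mapsto g(M^\circ+Ja,\vartheta)$ has an invertible derivative at $(0,\vartheta^\circ)$.

The point $M^\circ$ need not be the population value, so (C2) is not an identification condition.

Let $H:\mathbb R^D\to\mathcal D$ be continuous with $H(-x)=\iota H(x)$, and define

$$
\mathcal Z=\{x:\ g(H(x),\vartheta)=0\text{ for some }\vartheta\}.
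$$

This set is closed by (C1). Write $\chi_m$ for the square root of a $\chi^2_m$ variable. We claim that for $X\sim\mathcal N(0,I_D)$ and $z>0$,

$$
\Pr\big(\operatorname{dist}(X,\mathcal Z)>z\big)\le\Pr(\chi_m>z).\tag{1}
$$

### 3.2 Proof of the Bound

For zero sets of odd maps, with no nuisance parameter, (1) is the odd version of Gromov's theorem (Akopyan and Karasev, 2018, Theorem 4.2). Step 2 adapts the parity count on a binary tree used in that literature. The idea of moving the center of a Gaussian while shrinking its covariance comes from Eldan (2013) and its use by Klartag (2017) for complex varieties. Adding unused coordinates if necessary, assume $D\ge m+1$.

**Step 1: a tree of Gaussians.** List the $Q=\binom D{m+1}$ coordinate embeddings of $\mathbb R^{m+1}$ in $\mathbb R^D$, and repeat the list $Q'$ times to obtain $I_{(0)},\ldots,I_{(QQ'-1)}$. Consider the binary tree of depth $QQ'$ whose nodes $s$ are strings of signs. Let $-s$ denote $s$ with all signs reversed.

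Label each internal node by a unit vector $u_s\in\mathbb R^{m+1}$, subject to $u_{-s}=u_s$. If $s$ has length $l$, put $\tilde u_s=I_{(l)}u_s$. Fix $\epsilon\in(0,1)$. Starting from $p_\emptyset=0$ and $R_\emptyset=I_D$, define

$$
a_s=\epsilon R_s\tilde u_s,\qquad p_{s\pm}=p_s\pm a_s,\qquad R_{s\pm}=R_s(I_D-\epsilon^2\tilde u_s\tilde u_s')^{1/2}.
$$

Then $p_{-s}=-p_s$. The matrices $\Sigma_s=R_sR_s'$ satisfy $\Sigma_{s\pm}=\Sigma_s-a_sa_s'$. Along every path, therefore, $|a_s|\le\epsilon$ and $\sum|a_s|^2\le D$.

**Step 2: some labeling has $p_s\in\mathcal Z$ at every leaf.** Label the leaves by $\vartheta_s\in\Theta$, subject to $\vartheta_{-s}=\iota\vartheta_s$. Up to sign reversal there are $F=2^{QQ'-1}$ internal nodes and $F$ leaves. The labelings thus form the manifold $(\mathbb S^m)^F\times\Theta^F$.

A choice of signs $\varsigma_s=\varsigma_{-s}$ at the internal nodes defines a tree automorphism by $\pi(s,\pm)=(\pi s,\pm\varsigma_s)$. These automorphisms form a group $G$ of order $2^F$. It acts on labelings by

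$$
(\pi u)_{\pi s}=\varsigma_su_s,\qquad(\pi\vartheta)_{\pi s}=\vartheta_s.
$$

The action is free: a shortest $s$ with $\varsigma_s=-1$ is fixed by $\pi$, and its label changes sign. By induction on depth, $p_{\pi s}(\pi u)=p_s(u)$.

For a leaf $s$, let $s|l$ be its first $l$ signs. Let $\bar p_s\in\mathbb R^m$ consist of the first $m$ coordinates of $\sum_l s_{l+1}u_{s|l}$. Like $p_s$, it is odd in $s$ and is permuted by $G$. For small $\delta>0$ and $\tau\in[0,1]$, consider the equations

$$
g\big(\tau H(p_s)+(1-\tau)(M^\circ+\delta J\bar p_s),\ \vartheta_s\big)=0\quad\text{for all leaves }s.\tag{2}
$$

The left side for $-s$ is $\iota$ applied to the left side for $s$. Thus (2) defines a $G$-equivariant section of a bundle of rank $F(m+\dim\Theta)$, which equals the dimension of the manifold of labelings. By (C1), its zeros over all $\tau$ form a compact set.

Take $\tau=0$. By (C1), (C2) and the inverse function theorem, for small $\delta$ the equations hold exactly when $\bar p_s=0$ and $\vartheta_s=\vartheta^\circ$ at all leaves. The first $m$ coordinates of $u_s$ equal half the difference between the averages of $\bar p$ over the leaves below $s+$ and below $s-$. The linear map from these coordinates to $(\bar p_s)$ is therefore invertible. So the zeros are nondegenerate, and they are given by $u_s=\pm(0,\ldots,0,1)'$. These $2^F$ points form one orbit of $G$.

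On the quotient by $G$, the section at $\tau=0$ has exactly one nondegenerate zero. The mod 2 count of zeros is preserved by homotopies with compact zero set (Guillemin and Pollack, 1974, Chapter 2). Hence (2) has a solution at $\tau=1$, as required.

**Step 3: at most $m$ directions retain variance.** Along any path, some pass through the list of embeddings has $\sum|R_s\tilde u_s|^2\le D/(\epsilon^2Q')$. Let $R$ be the matrix at the start of that pass. Since $\|R_{s\pm}-R_s\|\le|R_s\tilde u_s|$, every node of the pass satisfies

$$
|R\tilde u_s|^2\le QD/(\epsilon^2Q').
$$

As $\|R\|\le1$, every principal minor of $R'R$ of order $m+1$ obeys the same bound. The sum of these $Q$ minors is at least the $(m+1)$th power of the $(m+1)$th largest eigenvalue. The matrices $\Sigma_s$ decrease along paths. For $Q'$ large, therefore, every leaf has $\Sigma_s\preceq I_D$ with at most $m$ eigenvalues above $\epsilon^2$, whatever the labeling.

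**Step 4: passage to the limit.** Use the labeling from Step 2. Let $Y_\epsilon=p_s+R_sZ$, where $s$ is a uniformly random leaf and $Z$ is an independent standard normal vector. Then $\operatorname{dist}(Y_\epsilon,\mathcal Z)^2\le|R_sZ|^2$, which is stochastically at most $\chi^2_m+\epsilon^2\chi^2_{D-m}$ with independent terms.

Fix $x\in\mathbb R^D$. Along a random path, $\exp(ix'p_s-x'\Sigma_sx/2)$ has modulus at most one. Its conditional mean after one step is its current value times

$$
\cos(x'a_s)\,e^{(x'a_s)^2/2}=1+O(|a_s|^4).
$$

Since $\sum|a_s|^4\le\epsilon^2D$, the characteristic function of $Y_\epsilon$ tends to $e^{-|x|^2/2}$ as $\epsilon\to0$. The portmanteau theorem now gives (1). We record the result.

**Proposition 1 (Waist Inequality with Nuisance Parameters).** Under (C1) and (C2), inequality (1) holds for every $D$ and every continuous $H:\mathbb R^D\to\mathcal D$ with $H(-x)=\iota H(x)$.

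The bound is attained when $\mathcal Z$ is a linear subspace of codimension $m$.

## 4 An Order-Invariant Test

### 4.1 Model Definition

For $t=1,\ldots,T$, we observe $y_t\in\mathbb R^n$ with $n\ge2$, outcomes $\xi_t\in\mathbb R^r$ with $r\ge1$, and regressors $x_t\in\mathbb R^k$. They satisfy

$$
y_t=\Pi x_t+B_0^{-1}\varepsilon_t,\qquad \xi_t=\Pi_\xi x_t+C'v_t,\qquad v_t=(\varepsilon_t',\nu_t')'\in\mathbb R^d.
$$

Here $B_0$ is any nonsingular matrix, $n\le d\le n+r$, and $C$ has rank $r$. The null hypothesis is that the first shock does not move $\xi_t$:

$$
H_0:\ \text{the first row of }C\text{ is zero}.
$$

For example, $\xi_t=y_{jt}-\theta y_{1t}$ tests whether the impact response of variable $j$, relative to that of variable 1, equals $\theta$. Taking $\xi_t$ to be a subvector of $y_t$ tests zeros of the kind a Cholesky ordering imposes. At later horizons $\nu_t$ collects future shocks.

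We also observe $K\ge1$ volatility instruments, such as regime indicators or volatility forecasts. Write $w_t=(w_{0t},\ldots,w_{Kt})'$ with $w_{0t}=1$, standardized so that $T^{-1}\sum w_tw_t'=I_{K+1}$.

**Assumption 1.** Conditionally on a $\sigma$-field containing all regressors and instruments, the $v_t$ are independent $\mathcal N(0,\Omega_t)$, with $\Omega_t=\operatorname{diag}(\sigma_t^2,\tilde\Omega_t)$. For a constant $\kappa\ge2$, $\kappa^{-1}I\preceq\Omega_t\preceq\kappa I$ and $|w_t|\le\kappa$.

All probabilities in this section are conditional on that $\sigma$-field. The volatilities may be constant, proportional or dependent. The instruments may be irrelevant, and $\tilde\Omega_t$ need not be diagonal.

### 4.2 The Statistic

Let $\hat u_t$ and $\hat\xi_t$ be the least squares residuals of $y_t$ and $\xi_t$ on $x_t$, and put $\hat\Sigma_j=T^{-1}\sum w_{jt}\hat u_t\hat u_t'$. For $b\ne0$ and $\lambda\in\mathbb R^K$, define

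$$
q_t=\big((w_{1t}-\lambda_1)\hat u_t',\ldots,(w_{Kt}-\lambda_K)\hat u_t',\ \hat\xi_t'\big)',\qquad \bar g=\frac1T\sum_t(b'\hat u_t)q_t.
$$

Under $H_0$, the population version of $\bar g$ vanishes when $b'$ is the first row of $B_0$ and $\lambda_j=\sum w_{jt}\sigma_t^2/\sum\sigma_t^2$. There are $Kn+r$ moments and, since the scale of $b$ is irrelevant, $n-1+K$ parameters. The textbook degrees of freedom are

$$
m=(K-1)(n-1)+r.
$$

For a tuning constant $L\in(0,\infty]$, let

$$
S(b,\lambda)=T\,\bar g'\Big[\frac1T\sum_t\min\{(b'\hat u_t)^2,\ L^2b'\hat\Sigma_0b\}\,q_tq_t'\Big]^{-1}\bar g.
$$

Shocks identified by volatility need a label. Let $\hat\rho_1\ge\cdots\ge\hat\rho_n$ be the roots of $\det(\hat\Sigma_1-\rho\hat\Sigma_0)=0$. Let $\rho_1\ge\cdots\ge\rho_n$ be the roots when $\hat u_t\hat u_t'$ is replaced by the true error covariance. One of these is $\rho_*=\sum w_{1t}\sigma_t^2/\sum\sigma_t^2$. The researcher labels the shock by an index $i_*$ with $\rho_{i_*}=\rho_*$, ties being allowed. For instance, $i_*=1$ selects the shock whose variance rises most with the first instrument.

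Put $N=n+k+r$. Let $\hat\Lambda$ be the connected component containing $\hat\rho_{i_*}$ of the union of the closed intervals $\hat\rho_i\pm L\sqrt{N/T}$. The test statistic is

$$
\hat S=\inf\{S(b,\lambda):\ b\ne0,\ \lambda_1\in\hat\Lambda\},
$$

with $\hat S=0$ if $\hat\Sigma_0$ or a weighting matrix is singular.

For $L=\infty$ this is the usual continuously updated statistic, and no label is needed. A finite $L$ prevents well-separated other shocks from satisfying the restriction in place of the chosen one. In either case $\hat S$ is unchanged by any nonsingular linear transformation of $y_t$, including a reordering.

### 4.3 Validity

We write $a\lesssim b$ or $a=O(b)$ for $|a|\le c_1\kappa^{c_1}b$ with some universal $c_1$. "With high probability" means with probability at least $1-c_1/T$. Since $K+1\le\kappa^2$, this notation absorbs powers of $K$. Put $\zeta=\sqrt{N\log T/T}$. For a universal $c$, chosen last and large enough, assume $T\ge3$ and

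$$
\eta:=c\kappa^c\zeta\sqrt{\log T}\le1,\qquad L\ge c\kappa^c\sqrt{\log T}.\tag{3}
$$

**Step 1: structural coordinates.** Let $E$ have rows $v_t'$, let $P$ be the projection on the regressors, and let $\hat v_t'$ be the rows of $(I-P)E$. With $W_j=\operatorname{diag}(w_{j1},\ldots,w_{jT})$, define

$$
Q_j=(I-P)W_j(I-P),\qquad M_j=\frac1TE'Q_jE,\qquad\bar M_j=\frac1T\sum_tw_{jt}\Omega_t.
$$

Regard $M=(M_0,\ldots,M_K)$ as a $d\times d(K+1)$ matrix with the operator norm. For a stacked vector $\gamma=(\gamma_0,\ldots,\gamma_K)$, write $\gamma(t)=\sum_jw_{jt}\gamma_j$ and

$$
s(\beta,\gamma)^2=\frac1T\sum_t\mathbb E\big[(\beta'v_t)^2(\gamma(t)'v_t)^2\big],
$$

$$
\hat s(\beta,\gamma)^2=\frac1T\sum_t\min\{(\beta'\hat v_t)^2,L^2\beta'M_0\beta\}\,(\gamma(t)'\hat v_t)^2.
$$

For unit vectors, $1/\kappa\le s\le\sqrt3\,\kappa$. Identify $\mathbb R^n$ with the first $n$ coordinates of $\mathbb R^d$, and scale $b$ so that $\beta=(B_0^{-1})'b$ has unit length. Then

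$$
\sqrt{S(b,\lambda)}=\max_\gamma\frac{\sqrt T\,|\beta'M\gamma|}{\hat s(\beta,\gamma)}.\tag{4}
$$

The maximum is over nonzero $\gamma$ with $\gamma_1,\ldots,\gamma_K\in\mathbb R^n$ and $\gamma_0+\sum_{j\ge1}\lambda_j\gamma_j$ in the range of $C$.

Partition $E=(e,U)$, where $e$ is the first column and $U$ has rows $U_t'$. Appendix A shows that with high probability, for all unit vectors $\beta,\gamma,\psi$,

$$
\|M-\bar M\|\lesssim\zeta,\qquad\max_j\|PW_jE\|\lesssim\zeta\sqrt T,\tag{5}
$$

$$
s-O(\zeta\sqrt{\log T})\le\hat s\le s+O(L\zeta),\tag{6}
$$

$$
\frac1T\sum_t\sigma_t^2(\psi(t)'U_t)^2=\frac1T\sum_t\mathbb E\big[e_t^2(\psi(t)'U_t)^2\big]+O(\zeta).\tag{7}
$$

**Step 2: conditions (C1) and (C2).** Fix $\delta=c_2\kappa^{c_2}\zeta$, with $c_2$ a large universal constant. By (3), $\delta\le1/(2\kappa)$. Let $A_j$ be the leading $n\times n$ block of $M_j$, and let $\mu$ consist of the first $n$ rows of $M_0C$. All numerators in (4) vanish exactly when

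$$
(A_j-\lambda_jA_0)\beta=0\quad(j=1,\ldots,K),\qquad\mu'\beta=0.\tag{8}
$$

In this step, treat the symmetric matrices $A_j$ and the matrix $\mu$ as free variables. Let $\mathcal D$ be the set on which $\|A_j-\bar A_j\|<\delta$ for $j=0,1$, where $\bar A_j$ is the leading block of $\bar M_j$. On $\mathcal D$, each quotient $\beta'A_1\beta/\beta'A_0\beta$ differs from its population value by less than $4\kappa^2\delta$. By the min-max principle, so does each ordered root.

Let $\Gamma$ be the component containing $\rho_*$ of the union of the open intervals $\rho_i\pm4\kappa^2\delta$. No point of $\mathcal D$ has a root on the boundary of $\Gamma$. Take

$$
\Theta=\mathbb{RP}^{n-1}\times\Gamma\times\mathbb R^{K-1}.
$$

The left sides of (8) are odd in the unit vector $\beta$, so they define a section of a bundle of rank $Kn+r=\dim\Theta+m$. At any zero, $\lambda_j=\beta'A_j\beta/\beta'A_0\beta$ and $\lambda_1$ is a root. This gives (C1).

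Let $R=\operatorname{diag}(-1,1,\ldots,1)$. Let $\iota$ send $(A_j,\mu,\beta,\lambda)$ to $(RA_jR,R\mu,R\beta,\lambda)$. It multiplies the first $K$ expressions in (8) by $R$ and fixes the last.

For (C2), take $A_0^\circ=\bar A_0$ and $A_j^\circ=0$ for $j\ge2$. Obtain $A_1^\circ$ from $\bar A_1$ by slightly perturbing its lower $(n-1)\times(n-1)$ block, so that the lower blocks of $(A_1^\circ,A_0^\circ)$ have simple roots different from $\rho_*$. Choose $\mu^\circ$ with zero first row and with first column orthogonal to none of the corresponding eigenvectors. The only solution of (8) is then $\beta=\pm(1,0,\ldots,0)'$, $\lambda=(\rho_*,0,\ldots,0)$.

Let $J$ vary the off-diagonal first rows and columns of $A_2,\ldots,A_K$ and the first row of $\mu$. These are $m$ coordinates, and $\iota$ negates each of them. In the linearized system:

- the first row of each of the $K$ equations determines $d\lambda$;
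- the other rows of the first equation determine $d\beta$;
- the remaining equations determine the $m$ coordinates of $J$.

The derivative is therefore invertible.

**Step 3: isolating a Gaussian vector.** Write $e=D_\sigma Z$, where $D_\sigma=\operatorname{diag}(\sigma_1,\ldots,\sigma_T)$ and $Z$ is standard normal and independent of $U$. Let $P_U$ project on the span of the columns of $D_\sigma Q_jU$, $j=0,\ldots,K$. Its rank is $O(N)$. With $Z^\dagger$ an independent copy of $Z$, put

$$
X=P_UZ,\qquad\tilde Z=(I-P_U)Z+P_UZ^\dagger,\qquad\tilde e=D_\sigma\tilde Z.
$$

Given $(U,\tilde Z)$, the vector $X$ is standard normal on the range of $P_U$. For $x$ in that range, define

$$
M^{\rm ev}_j=\frac1T\begin{pmatrix}\tilde e'Q_j\tilde e&0\\0&U'Q_jU\end{pmatrix},\qquad
M^{\rm odd}_j(x)=\frac1T\begin{pmatrix}0&x'D_\sigma Q_jU\\U'Q_jD_\sigma x&0\end{pmatrix}.
$$

The matrix $M_j-M^{\rm ev}_j-M_j^{\rm odd}(X)$ vanishes outside its $(1,1)$ entry, which is

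$$
T^{-1}(Z-\tilde Z)'D_\sigma Q_jD_\sigma(Z+\tilde Z).
$$

Given $U$, the vector $Z-\tilde Z$ is $\mathcal N(0,2P_U)$ and independent of $Z+\tilde Z$. With high probability, $|P_UD_\sigma Q_jD_\sigma(Z+\tilde Z)|\lesssim\sqrt{N\log T}$. A conditional normal tail bound then gives, with high probability,

$$
\sqrt T\,\|M-M^{\rm ev}-M^{\rm odd}(X)\|\lesssim\zeta\sqrt{\log T}.\tag{9}
$$

**Step 4: comparing distances.** Take unit $\beta$ and $\gamma$. Put $\psi_j=\beta_1\gamma_{j,-1}+\gamma_{j,1}\beta_{-1}$, where the subscript $-1$ deletes the first coordinate. Then

$$
\beta'M^{\rm odd}(x)\gamma=T^{-1}x'D_\sigma\sum_jQ_jU\psi_j.
$$

By (5), $\|(Q_j-W_j)U\|\lesssim\zeta\sqrt T$. Moreover, $e_t\,\psi(t)'U_t$ is the part of $(\beta'v_t)(\gamma(t)'v_t)$ that is odd in $e_t$. It is orthogonal to the even part, so the average of expectations in (7) is at most $s(\beta,\gamma)^2$. Since $|\psi|\le2$, the Cauchy–Schwarz inequality yields

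$$
\sqrt T\,|\beta'M^{\rm odd}(x)\gamma|\le\big(s(\beta,\gamma)+O(\zeta)\big)|x|.\tag{10}
$$

This holds for every $\beta$, including those far from the truth.

**Step 5: applying Proposition 1.** It suffices to treat $z\le\sqrt m+\sqrt{2\log T}$, because $\chi_m$ exceeds this value with probability at most $1/T$. In this range $z\lesssim\zeta\sqrt T$.

Condition on $(U,\tilde Z)$. On the event $\|M^{\rm ev}-\bar M\|\le\delta/4$, set

$$
H(x)=M^{\rm ev}+\frac{M^{\rm odd}(x)}{\max\{1,\,2\|M^{\rm odd}(x)\|/\delta\}}.
$$

The associated $(A_j,\mu)$ lie in $\mathcal D$. Replacing $x$ by $-x$ applies $\iota$ to them; for $\mu$ this uses $H_0$. By Proposition 1, except with conditional probability $\Pr(\chi_m>z)$, there is an $x$ with $|x-X|\le z$ for which $H(x)$ satisfies (8) at some $(\beta,\lambda)$ with $\lambda_1\in\Gamma$.

Now suppose (5)–(7) and (9) hold. For $c_2$ large, $\|M^{\rm ev}+M^{\rm odd}(X)-\bar M\|\le\delta/4$. Reflection in the first coordinate preserves the norm and fixes $\bar M$. Hence $M^{\rm ev}-\bar M$ and $M^{\rm odd}(X)$ each have norm at most $\delta/4$. By (10), so does $M^{\rm odd}(x-X)$. Thus $H(x)=M^{\rm ev}+M^{\rm odd}(x)$.

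For every unit $\gamma$ allowed in (4), we have $\beta'H(x)\gamma=0$. By (9) and (10),

$$
\sqrt T\,|\beta'M\gamma|\le\big(s(\beta,\gamma)+O(\zeta)\big)z+O(\zeta\sqrt{\log T}).
$$

Dividing by $\hat s$ and using (6) gives $\sqrt{S(b,\lambda)}\le(1+\eta)z+\eta$.

Finally, $\Gamma$ is connected and contains $\hat\rho_{i_*}$. Each of its points is within $8\kappa^2\delta\le L\sqrt{N/T}$ of a sample root. So $\Gamma\subset\hat\Lambda$, and we have proved the main result.

**Proposition 2 (Validity Without Identification Conditions).** There is a universal $c$ such that, under Assumption 1, $H_0$ and (3), for all $z>0$,

$$
\Pr\big(\hat S^{1/2}>(1+\eta)z+\eta\big)\le\Pr(\chi_m>z)+c/T.
$$

In particular, if $z_\alpha^2$ is the $1-\alpha$ quantile of $\chi^2_m$, then

$$
\Pr(\hat S>z_\alpha^2)\le\alpha+\eta(1+z_\alpha)+c/T.
$$

The second bound follows from the first because the density of $\chi_m$ is at most one. For bounded $\kappa$ and $m$, the test has asymptotic level $\alpha$ whenever $N\log^2T/T\to0$.

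### 4.4 Efficiency

Let $K=r=1$ and $\xi_t(\theta)=\xi_t^0-\theta y_{1t}$, and suppose $H_0$ holds at $\theta_0$. The confidence set is

$$
\mathrm{CS}=\{\theta:\hat S(\theta)\le z_\alpha^2\}.
$$

Write the loadings of $\xi_t(\theta)$ on $v_t$ as $C(\theta)=C+(\theta_0-\theta)f$, where $f$ holds the loadings of $y_{1t}$. Choose units so that $|C|=|f|=1$. Suppose $|f_1|\ge1/\kappa$, so that the normalizing variable responds to the shock. Suppose also that

$$
\Delta=\min_{i\ne i_*}|\rho_i-\rho_*|>0.
$$

The other roots may all coincide.

Let $\hat b$ be the sample eigenvector for $\hat\rho=\hat\rho_{i_*}$, and let $\hat\beta$ be its unit-length structural version. The usual estimator is

$$
\hat\theta=\frac{\sum_t\hat\xi_t^0\,\hat b'\hat u_t}{\sum_t\hat u_{1t}\,\hat b'\hat u_t}.
$$

The matrix $\bar A=\bar A_1-\rho_*\bar A_0$ has zero first row and column. Its lower block has an inverse of norm at most $\kappa/\Delta$. Let $a^\circ\in\mathbb R^n$ have first coordinate zero and make coordinates $2,\ldots,n$ of $\bar Aa^\circ+\bar M_0C$ vanish. Put

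$$
\beta^\circ=(1,0,\ldots,0)',\qquad\gamma^\circ=(C-\rho_*a^\circ,\ a^\circ),\qquad\omega=\frac{s(\beta^\circ,\gamma^\circ)}{|f'\bar M_0\beta^\circ|}.
$$

The linearization of $\hat\theta-\theta_0$ is $\beta^{\circ\prime}(M-\bar M)\gamma^\circ/f'\bar M_0\beta^\circ$. So $\omega/\sqrt T$ is the classical delta-method standard error.

Set $\eta_1=L\zeta/\Delta$, and assume $c'\kappa^{c'}\eta_1\le1$ for a large universal $c'$. Since $\Delta\le2\kappa$, we have $L\zeta\lesssim\eta_1$. Work on the event (5)–(6). Then $\hat\Lambda$ is the single interval around $\hat\rho$, and for $\lambda\in\hat\Lambda$ the matrix $A=A_1-\lambda A_0$ satisfies $\|A-\bar A\|\lesssim\eta_1\Delta$.

Suppose $\hat S(\theta)\le z^2$ with $z\le5\sqrt{\log T}$, and let $(\beta,\lambda)$ attain the minimum. Taking $\gamma=(-\lambda a,a)$ in (4), for all $a\in\mathbb R^n$, gives $|A\beta|\lesssim z/\sqrt T$. Also $A\hat\beta=(\hat\rho-\lambda)A_0\hat\beta$. Hence $|\bar A\beta|+|\bar A\hat\beta|\lesssim\eta_1\Delta$. Choosing signs, and then evaluating $\hat\beta'A\beta$, we get

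$$
|\beta-\beta^\circ|+|\hat\beta-\beta^\circ|\lesssim\eta_1,\qquad|\lambda-\hat\rho|\lesssim z/\sqrt T.
$$

Let $\mu$ consist of the first $n$ coordinates of $M_0C(\theta)$. Choose $a$ with $a_1=0$ so that $Aa+\mu$ is a multiple of $\beta^\circ$, and put $\gamma=(C(\theta)-\lambda a,a)$. Then $\beta'M\gamma=\beta'(Aa+\mu)$, and we have the exact identity

$$
(\hat\theta-\theta)f'M_0\hat\beta=\hat\beta'\mu=\frac{\hat\beta_1}{\beta_1}\beta'M\gamma+(\lambda-\hat\rho)\hat\beta'A_0a.
$$

Since $\beta^{\circ\prime}\bar A_0a=0$, the last term is $O(\eta_1|a|z/\sqrt T)$. By (4) and (6), the first term on the right is at most $(1+O(\eta_1))zs(\beta^\circ,\gamma)/\sqrt T$ in absolute value. Subtracting the equations that define $a$ and $a^\circ$, and using $1+|a^\circ|\lesssim|\gamma^\circ|$, gives

$$
|\gamma-\gamma^\circ|\lesssim\eta_1|\gamma^\circ|+|\theta-\theta_0|/\Delta.
$$

As $f'M_0\hat\beta=(1+O(\eta_1))f'\bar M_0\beta^\circ$, it follows that

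$$
|\theta-\hat\theta|\le(1+O(\eta_1))\frac{z\omega}{\sqrt T}+O\Big(\frac z{\Delta\sqrt T}\Big)|\theta-\theta_0|.\tag{11}
$$

By Proposition 2, with high probability (11) applies to $\theta=\theta_0$ with $z=5\sqrt{\log T}$. Since $\sqrt{\log T}/(\Delta\sqrt T)\le\eta_1$, this gives $|\hat\theta-\theta_0|\lesssim\omega\sqrt{\log T/T}$. For general $\theta$, the last term of (11) is then $O(\eta_1)(|\theta-\hat\theta|+z\omega/\sqrt T)$. Rearranging proves the following.

**Proposition 3 (No Loss of Precision).** In this setting, suppose the conditions of Proposition 2 hold at $\theta_0$, $z_\alpha\le5\sqrt{\log T}$, and $\eta':=c'\kappa^{c'}L\zeta/\Delta\le1$ for a sufficiently large universal $c'$. Then, with probability at least $1-c'/T$,

$$
\mathrm{CS}\subset\Big[\hat\theta-(1+\eta')\frac{z_\alpha\omega}{\sqrt T},\ \ \hat\theta+(1+\eta')\frac{z_\alpha\omega}{\sqrt T}\Big].
$$

For bounded $\kappa$ and $L=\log T$, we have $\eta'\to0$ once $T\Delta^2\gg N\log^3T$. By comparison, even in a spiked covariance model an eigenvector cannot be estimated consistently unless $T\Delta^2\gg n$ (Cai, Ma and Wu, 2013).

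For impact responses in the zero-mean Gaussian model with two regimes, with the regime indicator as instrument, $\hat\theta$ is the maximum likelihood estimator. In that case $\omega^2/T$ is the Cramér–Rao bound.

## 5 A VAR with Latent Stochastic Volatility

### 5.1 Model Definition

The model of Chan, Koop and Yu (2021) is

$$
y_t=a+\Phi_1y_{t-1}+\cdots+\Phi_py_{t-p}+B_0^{-1}\varepsilon_t,\qquad\varepsilon_t\sim\mathcal N(0,D_t),
$$

with $D_t=\operatorname{diag}(e^{h_{1t}},\ldots,e^{h_{nt}})$. The log-volatilities are zero-mean stationary Gaussian AR(1) processes. Jointly with the initial values, they are independent of the standardized innovations.

Fix $p$ and a constant $C_0$, and let $n$ grow. Assume $\operatorname{Var}(h_{it})\le C_0$; zero is allowed. With probability tending to one, all $|h_{it}|$ are then bounded by a multiple of $\sqrt{\log T}$ in the designs below. We may therefore take $\kappa=T^{o(1)}$.

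Let $\theta_0$ be the response of variable $j$ to shock 1 at a fixed horizon $h$, divided by the nonzero impact response of variable 1, with $(j,h)\ne(1,0)$. Following Jordà (2005), use the outcome $y_{j,t+h}-\theta y_{1t}$. The regressors are an intercept and $p$ lags. We use one standardized instrument bounded by $C_0$. Lags and estimated volatilities are not exogenous, so Assumption 1 does not apply directly.

### 5.2 Two Sampling Designs

**Design A: instruments learned from the data.** Suppose the $i$th power of the companion matrix has norm at most $C_0e^{-i/C_0}$ for all $i$. Suppose also that $B_0$ has condition number at most $T_0^{C_0}$, where $T_0$ is the sample length.

Divide the sample into $T$ cycles of length $2\ell$, with $\ell=\lceil\log^2T_0\rceil$. The first $\ell$ dates of each cycle are training dates, and the next is the test date $t_i$. Compute $\hat S$ from the $T$ test dates. The instrument may be any function of all the training data. One example is a standardized indicator that a fitted SV model predicts above-median volatility.

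To verify Assumption 1, condition on the volatilities and call $\varepsilon_{t_i},\ldots,\varepsilon_{t_i+h}$ the test shocks of cycle $i$. Construct $y^*$ by deleting from $y$ the contribution of each cycle's test shocks at all dates after that cycle ends. Then $y^*$ obeys the VAR with innovations $\varepsilon_t+d_t$.

The shift $d_t$ vanishes except on the first $p$ dates of a cycle. There it is a linear function of the previous cycle's test shocks, with coefficient matrices whose norms decay faster than any power of $T_0$. The Kullback–Leibler divergence of the law of $y^*$ from that of $y$ is

$$
\tfrac12\sum_t\mathbb E\,d_t'D_t^{-1}d_t,
$$

which tends to zero on the event that the volatility bound holds. By Pinsker's inequality, the two joint laws of data and volatilities are within $o(1)$ in total variation.

Under $y^*$, the training data do not depend on any test shock, so neither do the instrument and regressors. Assumption 1 then holds exactly, conditionally on the volatilities, initial values and all other shocks. For $h\ge1$, $\nu_i$ is the contribution of $\varepsilon_{t_i+1},\ldots,\varepsilon_{t_i+h}$ to the outcome, scaled so that its coefficient vector has unit length. Propositions 2 and 3 apply.

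**Design B: all dates, with an external instrument.** Take $h=0$. Suppose the instrument, jointly with the volatilities and initial values, is independent of the standardized innovations. Suppose the regressor matrix $\mathbf X$ satisfies $T^{-C_0}I\preceq\mathbf X'\mathbf X\preceq T^{C_0}I$ with probability tending to one. Stability is not required.

Fix a unit vector $\beta$ and $\pi\in(0,1)$. Given the past, $w_{jt}\beta'\varepsilon_t$ is centered normal with variance at most $\kappa^3$, and the regressors are predetermined. Theorem 1 of Abbasi-Yadkori, Pál and Szepesvári (2011) then states that, with probability at least $1-\pi$,

$$
\big|(\mathbf X'\mathbf X+T^{-C_0}I)^{-1/2}\mathbf X'W_jE\beta\big|^2\le\kappa^3\big[2\log(1/\pi)+\log\det(I+T^{C_0}\mathbf X'\mathbf X)\big].
$$

Taking $\pi=5^{-n}/T$ and a $1/2$-net gives $\|PW_jE\|\lesssim\zeta\sqrt T$, with constants depending on $C_0$. This is the only place where Appendix A uses exogeneity of the regressors, so (5)–(7) hold with probability tending to one.

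It also follows that $\|M_j-T^{-1}E'W_jE\|\lesssim\zeta^2$. Repeat Steps 3–5 of Section 4.3 with $W_j$ in place of $Q_j$. The only change is an extra term $O(\zeta^2\sqrt T)$ in (9), which vanishes if $n\le T^{1/2-\epsilon}$. Section 4.4 is unchanged. The two designs give our last result.

**Proposition 4 (Large VAR-SVs).** Fix $\alpha\in(0,1)$ and $\epsilon>0$. Let $n\le T^{1-\epsilon}$ in Design A, or $n\le T^{1/2-\epsilon}$ in Design B. Let $L\in[T^\epsilon,\infty]$. If $L$ is finite, suppose the label $i_*$ is correct with probability tending to one. Then, along every sequence of such models,

$$
\liminf\Pr(\theta_0\in\mathrm{CS})\ge1-\alpha.
$$

Suppose in addition that $L=T^\epsilon$, that $|f_1|\ge1/C_0$ in the units of Section 4.4, and that $T\Delta^2\ge nT^{3\epsilon}$ with probability tending to one. Then, with probability tending to one, $\mathrm{CS}$ lies within $\hat\theta\pm(1+o(1))z_\alpha\omega/\sqrt T$.

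## 6 Conclusions

An unrestricted impact matrix brings many parameters whose identification cannot be taken for granted. We have shown that they need no adjustment to the critical value, even in large systems, and that this robustness has no first-order cost relative to the Wald interval when the shock of interest is well identified. The reason is the sign symmetry of the shock, acting through the waist inequality of Proposition 1.

The results have limits. They assume conditionally normal shocks, the constants are not optimized, and computing $\hat S$ is a nonconvex problem. The efficiency comparison holds the instrument and the dates fixed. With learned instruments, the spacing in Design A reduces the number of dates by a factor of order $\log^2T_0$. Whether all dates can be used in that case remains open.

## Appendix A: Concentration Bounds

We use Bernstein's inequality, Gaussian concentration and net arguments, as in Vershynin (2018, Chapters 2, 4 and 5).

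For fixed unit vectors, a bilinear form of $E$ or $PW_jE$ is normal with variance $O(1)$. The range of $P$ has dimension at most $k$. Taking $1/4$-nets gives $\|E\|\lesssim\sqrt T$ and $\|PW_jE\|\lesssim\zeta\sqrt T$ with high probability.

The quadratic forms of $T^{-1}E'W_jE$, and the left side of (7), are averages of independent variables with subexponential norm $O(1)$. Bernstein's inequality and $1/4$-nets in dimension $O(N)$ bound their deviations from their means by $O(\zeta)$, uniformly. Expanding $Q_j$ gives $\|M_j-T^{-1}E'W_jE\|\lesssim\zeta^2$. This proves (5) and (7).

For (6), take unit $\beta,\gamma$ and put $a_t=|\beta'v_t|$ and $b_t=|\gamma(t)'v_t|$. Let $\tau_0=c_3\kappa^{3/2}\sqrt{\log T}$ with $c_3$ large. Write $\|\cdot\|_T$ for the root mean square over $t$, and define

$$
F=\|(a\wedge\tau_0)(b\wedge\tau_0)\|_T,\qquad G=\|(a-\tau_0)_+\|_T+\|(b-\tau_0)_+\|_T.
$$

For every $\tau\ge\tau_0$,

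$$
F\le\|(a\wedge\tau)\,b\|_T\le F+\tau G.\tag{12}
$$

Normal tail bounds and $\kappa\le T$ give $|(\mathbb EF^2)^{1/2}-s|\le1/T$ and $\mathbb EG\le1/T$.

As functions of $E$ in operator norm, $F$ and $G$ have Lipschitz constants $O(\tau_0/\sqrt T)$ and $O(1/\sqrt T)$. Apply Gaussian concentration on a $1/T$-net of pairs $(\beta,\gamma)$, whose log-cardinality is $O(N\log T)$. With high probability, on the net,

$$
|F-s|\lesssim\tau_0\zeta,\qquad G\lesssim\zeta.
$$

These bounds extend to all unit pairs because $\|E\|\lesssim\sqrt T$. They persist when $E$ is replaced by $(I-P)E$, because $\|PE\|\lesssim\zeta\sqrt T$.

Finally, $\tau=L(\beta'M_0\beta)^{1/2}$ satisfies $\tau_0\le\tau\lesssim L$ by (3) and (5). Applying (12) to the residuals gives (6). When $L=\infty$, only the lower bound is asserted or used.
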